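\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}
\usetikzlibrary{calc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}

\tikzset{wire/.style={blue!60!black,line width=1pt},
 free/.style={circle,draw=black,fill=white,inner sep=0pt,minimum size=4.5pt}}
\newcommand{\fixedstick}[2]{\draw[orange!85!black,line width=1.6pt]
 ($(#1)-0.5*(#2)$)--($(#1)+0.5*(#2)$); \fill (#1) circle (1.9pt);}
\newcommand{\plainarm}{\draw[wire] (0,0)--(1,0)--(1,-1)--(1.5,-1);
 \fixedstick{2,1}{1,1}\fixedstick{2,0}{1,1}
 \foreach \pt in {(0,0),(1,0),(1,-1)} {\node[free] at \pt {};}}
\newcommand{\detourarm}{\draw[wire] (0,0)--(1,1)--(2,1)--(2,0)--(1,-1)--(1.5,-1);
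 \fixedstick{-1,0}{1,0}\fixedstick{1,0}{0,1}\fixedstick{3,2}{1,1}\fixedstick{3,0}{1,0}
 \foreach \pt in {(0,0),(1,1),(2,1),(2,0),(1,-1)} {\node[free] at \pt {};}}

\title{Random bisectors give a short hardness proof\\for most likely Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why is it hard to find the most likely Delaunay triangulation of noisy sites?
De Castro proved that the problem is NP-hard for standard Gaussian displacements, even within a factor \(2^{-n^{1-\epsilon}}\), and extended this to radial and elliptical laws with a logarithmic tail bound.
We give a short proof of these results.
Two sites centred at one point of the triangular lattice cut its Voronoi hexagon in a uniformly random direction.
When two cuts end on the same side, the triangulation also records the order of their ends, which halves its probability.
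Deciding whether all such encounters can be avoided is NP-hard.
For every radial law, the only probabilities to compute are \(1/6\) and \(1/2\), and both follow from symmetry.
A change of lattice covers the elliptical laws.
\end{abstract}

\section{Introduction}
Given rational centres \(\mu_1,\ldots,\mu_n\) in the plane, consider the sites \(\mu_i+Z_i\), where the displacements \(Z_i\) are independent draws from a fixed law. We require the centres to be \emph{generic}: no line contains three of them and no circle contains four. The \emph{type} of a realization is the set of label triples of its Delaunay triangles, or equivalently of its Voronoi vertices. Write \(p(T)\) for the probability of a type \(T\) and \(p_*\) for the largest such probability.

De Castro~\cite[Theorem~4]{decastro} proved that, for standard Gaussian displacements, it is NP-hard to find a type of probability \(p_*\), or even one of probability at least \(2^{-n^{1-\epsilon}}p_*\). He also proved this for bounded radial densities with a logarithmic tail bound, and for elliptical laws~\cite[Theorems~10, 20 and~21]{decastro}. His reduction couples the diagonals of nearly cocircular quadrilaterals. The couplings are weak and act at two scales, so the analysis expands the probability of every sign vector with a uniform remainder. Further sites remove unwanted degenerate faces. Non-Gaussian laws need a second expansion and estimates of the coupling weights.

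We reprove these theorems with a different source of randomness. If two sites share a centre, the direction of their bisector is uniform under every radial density. On the triangular lattice, this bisector selects one of the three pairs of opposite sides of a Voronoi hexagon. It is NP-hard to decide whether all selections can be made without using a side twice (Lemma~\ref{lem:sticks}), and a side used twice costs a factor of two in probability (Lemma~\ref{lem:half}). No expansion is needed, and one argument treats the Gaussian and all the other radial laws (Theorem~\ref{thm:main}). For elliptical laws we change the shape of the hexagon (Theorem~\ref{thm:elliptical}). Our only external tools are the hardness of a planar satisfiability problem and grid drawings of planar graphs.

Suri, Verbeek and Y{\i}ld{\i}z~\cite{suri} raised the Delaunay question and amplified a probability gap for convex hulls with independent copies, as we do here. From de Castro~\cite[Section~9]{decastro} we take two ideas: a site with a large displacement spoils only a bounded number of local outcomes, and a parameter that cannot be computed can be replaced by a list of candidates inside one query. We use none of his lemmas. Lindenbergh~\cite{lindenbergh} studied Voronoi diagrams of colliding sites, and our cut hexagons are a simple case of his limit diagrams. Our selection problem is a problem of compatible representatives in the sense of Knuth and Raghunathan~\cite{knuth}, who reduced planar satisfiability~\cite{lichtenstein} to placing disjoint labels. Its wires and junctions behave like the edges and vertices in the constraint logic of Hearn and Demaine~\cite{hearn}.

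\section{Encoding a planar formula in random bisectors}\label{sec:encoding}
We first turn a formula into a problem about disjoint segments on a lattice. We then let random lines choose the segments and compute the probabilities of the resulting tilings. Section~\ref{sec:transfer} realizes these tilings as Voronoi diagrams and completes the proof of the following theorem.

\begin{theorem}\label{thm:main}
Fix \(0<\epsilon<1\) and a displacement law with a bounded rotationally invariant density on \(\R^2\). Suppose that, for some constants \(C_L,\gamma>0\),
\begin{equation}\tag{L}\label{eq:L}
 \Prob\{\|Z\|>2^s\}\le C_Ls^{-\gamma}\qquad(s=1,2,\ldots).
\end{equation}
Given \(n\) rational generic centres, it is NP-hard to return a type \(T\) with \(p(T)\ge2^{-n^{1-\epsilon}}p_*\). The reduction takes polynomial bit time and one solver call.
\end{theorem}

The standard Gaussian satisfies the hypotheses, and every most probable type is a qualifying answer.

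\subsection{From formulas to disjoint sticks}
Let \(a\) be a unit vector, let \(b\) be its counterclockwise rotation by \(120^\circ\), and put \(c=a+b\). Write \((x,y)\) for the point \(xa+yb\) of the triangular lattice \(\Lambda\), whose edges run along the three \emph{axes} \(a,b,c\). A \emph{stick} is a closed unit segment centred at a lattice point and parallel to an axis. Sticks at distinct points touch exactly when the points are adjacent and both sticks use the axis joining them.

An \emph{instance} is a finite set of \emph{marked} lattice points. Some are \emph{pins} and carry prescribed, pairwise disjoint sticks. The others are \emph{free}. A \emph{solution} gives a stick to each free point so that no two sticks touch.

\begin{lemma}\label{lem:sticks}
It is NP-hard to decide whether an instance has a solution.
\end{lemma}

\begin{proof}
Satisfiability remains NP-complete when the variable--clause incidence graph \(G\) is planar, every clause contains two or three distinct variables, and every variable occurs exactly three times, twice with one sign and once with the other~\cite{dahlhaus}.

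\emph{Drawing the formula.} For a planar graph of maximum degree at most four, one can compute in polynomial time a subdivision that is a subgraph of the square grid~\cite{valiant,tamassia}. Do this for \(G\). Split each grid node into two adjacent nodes, one keeping the west and south edges and the other the east and north edges. The grid becomes the honeycomb graph. Since \(G\) has maximum degree three, its drawing lifts to a subdivision in the honeycomb. Place the honeycomb on \(\Lambda\) so that one edge joins \(0\) to \(d=(3,-2)\). No two variable nodes are adjacent, because a variable uses all three of its honeycomb edges and \(G\) is bipartite.

\begin{table}[ht]
\caption{The three arms at node \(0\) in direction \(d\). Subscripts give the axes of the pins.}\label{tab:arms}
\centering\small
\begin{tabular}{lll}
\toprule
Arm & Path of free points & Pins\\
\midrule
plain & \(0,\ (1,0),\ (1,-1)\) & \((2,1)_c,\ (2,0)_c\)\\
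detour & \(0,\ (1,1),\ (2,1),\ (2,0),\ (1,-1)\) & \((-1,0)_a,\ (1,0)_b,\ (3,2)_c,\ (3,0)_a\)\\
stub & \(0\) & \((1,0)_a\)\\
\bottomrule
\end{tabular}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(.6cm,0cm)},y={(-.3cm,.5196cm)},font=\small,line cap=round,line join=round]
\clip (-3.75cm,-3.2cm) rectangle (6.15cm,3.95cm);
\foreach \i in {-10,...,14}{\foreach \j in {-6,...,7}{\fill[black!30] (\i,\j) circle (.6pt);}}
\detourarm
\foreach \ang in {120,240}{\begin{scope}[rotate=\ang]\plainarm\end{scope}}
\foreach \ox/\oy in {3/-2,2/5,-5/-3}{\foreach \ang in {60,180,300}{
 \begin{scope}[shift={(\ox,\oy)},rotate=\ang]\plainarm\end{scope}}}
\foreach \ang in {0,120,240}{\begin{scope}[shift={(8,1)},rotate=\ang]\plainarm\end{scope}}
\node at (0,-.6) {$0$};
\node at (3,-1.4) {$d$};
\end{tikzpicture}
\caption{A variable at \(0\) and four nodes with plain arms. Hollow points are free, and filled points are pins with their sticks. The axis \(a\) is horizontal. The literal that occurs once leaves \(0\) towards the upper left.}\label{fig:arms}
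\end{figure}

\emph{Placing the points.} At each node of the drawing, attach one arm of Table~\ref{tab:arms} for each of its three honeycomb edges, by the rotation and translation taking \(0\) to the node and \(d\) to the other end of the edge. An unused edge receives a stub. At a variable, the edge \(120^\circ\) clockwise from that of the literal occurring once receives a detour. All other arms are plain. The two arms of a used edge join through the adjacent points \((1,-1)\) and \(d-(1,-1)=(2,-1)\). Each edge of \(G\) thus becomes a lattice path of free points, which we call a \emph{wire}. Its unit edges are its \emph{links}.

Arms share no points other than their nodes, the pinned sticks are disjoint, and the following properties hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item A wire changes axis at each interior point. The wires of a clause leave it along distinct axes. Two wires of a variable leave it along the same axis exactly when they carry the same literal.
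\item A stick at a free point avoids all pinned sticks exactly when it lies along a link at that point.
\item Two such sticks can touch only at the midpoint of a link, with one exception for each detour: the sticks of axis \(b\) at \((2,0)\) and \((2,-1)\). These points lie on one wire. The first stick follows the link towards the variable, and the second follows the link towards the clause.
\end{enumerate}
This is a finite check. Each arm stays within distance \(3\) of its node, and nonadjacent nodes are at least \(\sqrt{57}>7\) apart, so only arms at equal or adjacent nodes interact. Fig.~\ref{fig:arms} shows all these cases up to rotation, apart from stubs. A stub occupies a point of the plain arm it replaces and blocks only the axis along which that arm would leave the node.

\emph{Correctness.} Say that a free point \emph{claims} the links at it along which its stick lies. Given a solution, (i) and (ii) show that each variable claims the first links of the wires of exactly one literal. Make that literal false. A wire with \(k\) links has \(k-1\) interior points, each claiming one link, and no link is claimed twice. Its two ends therefore cannot both claim a link of it. Every clause claims a link of some wire, so that wire carries a true literal.

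Conversely, take a satisfying assignment. Along each wire with a false literal, let the variable and the interior points claim the link towards the clause. Along every other wire, let the interior points claim the link towards the variable. Each clause claims the last link of one wire with a true literal. No link is claimed twice and the exception in (iii) does not arise, so this is a solution.
\end{proof}

\subsection{Why touching sticks halve the probability}\label{sec:patterns}
Fix an instance with \(m\) marked points, and place \(r\) translated \emph{copies} of it in \(\Lambda\) at mutual distance at least \(10\). We choose \(r\) in Section~\ref{sec:finish}. Give each marked point \(v\) a unit vector \(e_v\). At a pin, \(e_v\) is a fixed normal to its stick. At the free points, the vectors \(e_v\) are independent and uniform.

The Voronoi cells of \(\Lambda\) are regular hexagons. At each marked point \(v\), \emph{cut} the hexagon along the line through \(v\) normal to \(e_v\). Label the resulting \emph{pieces} \(v^+\) and \(v^-\), with \(e_v\) pointing into \(v^+\). The hexagon of an unmarked point \(v\) is a single piece labelled \(v\). In both cases we call \(v\) the \emph{home} of the label. A cut ends on two opposite sides, and it \emph{selects} the stick joining their midpoints. Two selected sticks touch exactly when their cuts end on a common side (Fig.~\ref{fig:cuts}).

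\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.75cm,y=1.75cm,font=\small]
\foreach \sx/\lab/\ex/\ey/\ang in {0/a/0.134/0.5/60,2.7/b/0.5/0.18/0,5.4/c/0.5/-0.23/0}{
 \begin{scope}[shift={(\sx,0)}]
 \draw[black!18,line width=4pt] (-.5,0)--(.5,0) ($(1,0)-(\ang:.5)$)--($(1,0)+(\ang:.5)$);
 \draw[wire] (-.5,-.08)--(.5,.08) ($(1,0)-(\ex,\ey)$)--($(1,0)+(\ex,\ey)$);
 \foreach \hx in {0,1}{
  \draw[shift={(\hx,0)}] (30:.5774)--(90:.5774)--(150:.5774)--(210:.5774)--(270:.5774)--(330:.5774)--cycle;
  \fill (\hx,0) circle (1.6pt);}
 \node at (.5,-.8) {(\lab)};
 \end{scope}}
\end{tikzpicture}
\caption{Cuts (blue) and the sticks they select (grey). In (a), the sticks are disjoint. In (b) and (c), they touch, and the two orders on the common side give different patterns.}\label{fig:cuts}
\end{figure}

Almost surely no cut ends at a corner or at the end of another cut, so exactly three pieces meet at every vertex of the tiling. The \emph{record} of a marked point \(v\) is the set of label triples at the vertices on the boundary of \(v^+\) or \(v^-\). The \emph{pattern} is the list of all records. Let \(\pi_*\) be the largest probability of a pattern.

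\begin{lemma}\label{lem:half}
If the instance has a solution, then every pattern with touching sticks in \(f\) of the copies has probability at most \(2^{-f}\pi_*\).
\end{lemma}

\begin{proof}
At a free point \(v\), the piece \(v^+\) contains three consecutive corners of the hexagon. The six possibilities correspond to six equal \emph{arcs} for \(e_v\). The record of \(v\) determines the arc, and the arc determines the stick. With \(M\) free points in all, each choice of arcs has probability \(6^{-M}\). Choose arcs that select a solution in every copy. Then each side carries the end of at most one cut, so the arcs determine the pattern. Hence \(\pi_*\ge6^{-M}\).

Now let the sticks at \(u\) and \(v\) touch. The pattern contains one of the triples \(\{u^+,u^-,v^+\}\) and \(\{u^+,u^-,v^-\}\), and this fixes the order of the two ends on the common side. Given the arcs, these ends are independent and almost surely distinct, and the law of each is symmetric about the midpoint of the side. Each order therefore has conditional probability \(1/2\). The copies are independent, so the pattern has probability at most \(6^{-M}2^{-f}\).
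\end{proof}

\section{Transferring the gap to Delaunay triangulations}\label{sec:transfer}
We place one site for each piece near the marked points and make the noise tiny compared with the lattice spacing. The Voronoi diagram then reproduces the pattern, except near sites with large displacements. Under \eqref{eq:L} such sites can be far more likely than any one pattern, so we bound their effect relative to \(\pi_*\).

\subsection{Choosing the centres}\label{sec:centres}
Let \(Q\) be the set of lattice points within distance \(3\) of a marked point. Our sites are indexed by the \(n\) labels with home in \(Q\), so \(r\le n\le38mr\). All implied constants depend only on the displacement law. We assume that \(n\) is large, which we can ensure by increasing \(r\).

Let \(K\) be a constant integer bounding the number of marked points in a union of two disks of radius \(3\). Put \(\eta=2^{-n^2}\) and \(R=2^s\), where \(s\) is a fixed power of \(n\) large enough that \eqref{eq:L} gives
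\[
 q=\Prob\{\|Z\|>R\}\le n^{-K-2}.
\]
Call site \(i\) \emph{large} if \(\|Z_i\|>R\), and \emph{small} otherwise.

We twice use a standard perturbation~\cite{emiris} to make at most \(n\) rational points generic. Add \(t(i,i^2)\), in Cartesian coordinates, to the \(i\)th point. Each orientation or incircle determinant becomes a polynomial in \(t\) of degree two or four. Its leading coefficient is the same determinant for the points \((i,i^2)\). This is nonzero, since a line meets the parabola at most twice and four cocircular points on it have abscissas summing to zero. Fewer than \(n^4\) values of \(t\) fail, so it suffices to test \(n^4\) values, which may be as small as we wish.

First move every \(u\in Q\) by at most \(\eta^2\) to obtain rational generic points \(\bar u\). Their orientation and incircle determinants are nonzero rationals of polynomial bit length. Bounding the gradients of these determinants gives a rational \(0<\delta\le\eta^2\), of polynomial bit length, such that moving each \(\bar u\) by at most \(\delta\) changes none of their signs. Set \(\sigma=\delta\eta^2/R\).

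Next place each label with home \(u\) at \(\bar u\), except that the labels \(v^\pm\) of a pin go to \(\bar v\pm(\delta/2)e_v\). Move these \(n\) points by at most \(\sigma\eta^3\) to obtain rational generic points \(y_i\). The query consists of the centres \(\mu_i=y_i/\sigma\), and it is computed in polynomial bit time. Since scaling preserves types, we work with the sites \(X_i=y_i+\sigma Z_i\), which are almost surely generic.

\subsection{Reading the pattern from the Voronoi cells}
At each free point \(v\), take \(e_v\) to be the direction of \(Z_{v^+}-Z_{v^-}\). A common rotation of these two displacements rotates \(e_v\) and preserves their lengths and their joint law. Thus the vectors \(e_v\) have the distribution of Section~\ref{sec:patterns}, and \emph{the pattern is independent of the set of large sites}.

A \emph{near tie} occurs if a cut ends within \(\eta\) of a corner or of the end of another cut, or if \(\|Z_{v^+}-Z_{v^-}\|<\eta\) at some free point. Its probability is \(O(n\eta)\).

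A small site with home \(u\) lies within \(\delta\) of \(\bar u\), hence within \(2\eta^2\) of \(u\). If both sites of a marked point \(v\) are small, then
\[
 X_{v^+}-X_{v^-}=
 \begin{cases}
 \sigma(Z_{v^+}-Z_{v^-})+O(\sigma\eta^3)&\text{if \(v\) is free},\\
 \delta e_v+O(\delta\eta^2)&\text{if \(v\) is a pin}.
 \end{cases}
\]
Without near ties, this vector makes an angle \(O(\eta^2)\) with \(e_v\) in both cases.

Call a marked point \emph{disturbed} if it lies within distance \(3\) of the home or the position of a large site. Each large site disturbs at most \(K\) points.

\begin{lemma}\label{lem:read}
Suppose that no near tie occurs. If a marked point \(v\) is undisturbed, then the Delaunay triples containing \(v^+\) or \(v^-\) form exactly the record of \(v\). If no site is large, then the pattern determines the whole type.
\end{lemma}

\begin{proof}
In this proof, \emph{close} means within distance \(O(\eta^2)\).

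\emph{Cells stay close to pieces.} Let a label have its home \(u\) within distance \(2\) of \(v\). Then \(u\) and its six neighbours belong to \(Q\), and their sites are small. The bisectors with one site at each neighbour confine the Voronoi cell of the label to points close to the hexagon of \(u\). If \(u\) is marked, the bisector of its two sites is close to its cut throughout this region. So every point of the cell is close to the piece with the same label.

\emph{Delaunay triples belong to the record.} Let \(i\in\{v^+,v^-\}\), and let \(z\) be the Voronoi vertex of a Delaunay triple \(\{i,j,l\}\). The hexagons have circumradius below \(0.6\), so \(X_j\) and \(X_l\) lie within distance \(1.2\) of \(v\). They are therefore small, with homes within distance \(2\) of \(v\), and \(z\) is close to all three pieces.

If the pieces lie in three different hexagons, then \(z\) is close to a common corner. Every cut stays at distance \(\Omega(\eta)\) from that corner, so these are the three pieces containing it. Otherwise two pieces are the halves of one hexagon and the third lies outside it. Then \(z\) is close to the cut and to the boundary of that hexagon, hence to an end of the cut. This end is at least \(\eta\) from all corners and other ends, so the only pieces close to it are the three containing it. In both cases \(\{i,j,l\}\) belongs to the record.

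\emph{The whole record appears.} The cell of \(i\) is bounded, so the pairs \(\{j,l\}\) from its Delaunay triples form a cycle. The corresponding pairs from the record form the cycle of pieces around piece \(i\), which is simple because pieces are convex. A cycle contained in a simple cycle equals it. This proves the first claim.

If no site is large, it remains to consider triples of unmarked labels. Testing another site against the circumcircle of such a triple involves four distinct homes. By the choice of \(\delta\), the outcome is the same as for the corresponding points \(\bar u\), whatever the realization.
\end{proof}

\subsection{Large displacements and proof of Theorem~\ref{thm:main}}\label{sec:finish}
The \emph{decoder} receives a type \(T\). For each free point \(v\), it takes the first triple of \(T\) containing both \(v^+\) and \(v^-\). If this triple exists and the home of its third label is adjacent to \(v\), it gives \(v\) the stick pointing towards that home. Otherwise it gives \(v\) the axis \(a\). The decoder accepts if its sticks form a solution in some copy. Wherever \(T\) agrees with the record of a pattern, the decoded stick is the one selected by that pattern.

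\begin{proposition}\label{prop:gap}
Let \(1/2\le\lambda<1\), and suppose that every pattern with touching sticks in \(f\) of the \(r\) copies has probability at most \(\lambda^f\pi_*\). Then every rejected type \(T\) satisfies \(p(T)\le4\lambda^rp_*\).
\end{proposition}

\begin{proof}
A record involves only the labels of seven given hexagons, so it takes at most a constant number \(C\) of values. Hence \(\pi_*\ge C^{-n}\), and near ties have probability \(O(n\eta)=o(\lambda^r\pi_*)\). Applying Lemma~\ref{lem:read} to a most probable pattern and using independence gives
\[
 p_*\ge(1-nq)\pi_*-O(n\eta)\ge\pi_*/2.
\]

Suppose that \(T\) occurs with exactly \(k\) large sites and no near tie. By Lemma~\ref{lem:read}, the pattern agrees with \(T\) at all but at most \(Kk\) marked points. At most \((Cn)^{Kk}\) patterns do so, since each is obtained by choosing a point and overwriting its record \(Kk\) times. Because \(T\) is rejected, each of them has touching sticks in at least \(r-Kk\) copies, and so has probability at most \(2^{Kk}\lambda^r\pi_*\). The event that exactly \(k\) sites are large is independent of the pattern and has probability at most \((nq)^k\). Therefore
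\[
 p(T)\le\lambda^r\pi_*\sum_{k\ge0}\bigl(nq\,(2Cn)^K\bigr)^k+O(n\eta)\le2\lambda^r\pi_*,
\]
as \(nq(2Cn)^K=O(1/n)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce from Lemma~\ref{lem:sticks}. Take \(r=(80m)^{\lceil1/\epsilon\rceil}\), raised to a large constant if necessary. Then
\[
 n^{1-\epsilon}\le38m\,r^{1-\epsilon}<r/2<r-2.
\]
Query the solver on the centres of Section~\ref{sec:centres} and run the decoder on its answer. If the instance has no solution, the decoder rejects. If it has one, Lemma~\ref{lem:half} and Proposition~\ref{prop:gap} with \(\lambda=1/2\) bound the probability of every rejected type by \(2^{2-r}p_*<2^{-n^{1-\epsilon}}p_*\). Every qualifying answer is then accepted.
\end{proof}

Hardness for each constant factor follows, because \(n\) can be taken as large as we wish. The decoder never accepts an unsolvable instance, so a randomized polynomial-time solver with success probability \(2/3\) would give \(NP=RP\).

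\section{Hardness for elliptical laws by a change of lattice}\label{sec:elliptical}
Under a linear image of a radial law, the six arcs of a regular hexagon need not be equally likely. Another lattice makes them so. That lattice may not be computable, so we include polynomially many candidates in the query.

\begin{theorem}\label{thm:elliptical}
Let \(Y\) have a rotationally invariant law that satisfies \eqref{eq:L} and whose projection on a line has a bounded density. For every fixed invertible real \(2\times2\) matrix \(A\), the conclusion of Theorem~\ref{thm:main} holds for the displacement \(Z=AY\).
\end{theorem}

\begin{proof}
\emph{The noise.} A strip of width \(h\) has probability \(O(h)\) under \(Z\). A fixed circle is covered by \(O(1/h)\) strips of width \(h^2\), so lines and circles have probability zero and the sites are almost surely generic. Write \(Z_i=AY_i\), and now call site \(i\) large if \(\|A\|\,\|Y_i\|>R\). Condition \eqref{eq:L} again makes the probability \(q\) of this event at most \(n^{-K-2}\). The vector \(e_v\) is the normalized image under \(A\) of the uniform direction of \(Y_{v^+}-Y_{v^-}\). It remains independent of the set of large sites. Its density on the circle is invariant under \(e\mapsto-e\) and lies between two positive constants.

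\emph{The lattices.} Choose vectors \(w_1,\ldots,w_6\) of length \(1/2\) in cyclic order, with \(w_{j+3}=-w_j\), so that the quarter-turn of \(e_v\) falls between any two consecutive ones with probability \(1/6\). Put \(a=w_1+w_2\), \(b=w_3+w_4\) and \(c=a+b=w_2+w_3\). The triangle \(0,a,c\) is the translate by \(w_2\) of the acute triangle \(w_5,w_1,w_3\). The lattice with basis \(a,b\) thus has a Voronoi hexagon with corners \(w_j\) and neighbours \(\pm a,\pm b,\pm c\). Sticks join the midpoints of opposite sides as before, and an instance has the same solutions in this lattice.

Fix a small rational box of bases around \(a,b\). Throughout it, the lattice triangles stay uniformly acute, their sides are shorter than \(1\), their circumradii are below \(0.55\), and the hexagon corners are Lipschitz functions of the basis. List the \(O(m^4)\) bases in this box on a grid of mesh \(1/(Dm)\), where \(D\) is a large constant. For each listed basis place \(r\) copies of the instance, each in its own translate of that lattice, with all copies at mutual distance at least \(10\). Call the \(r\) copies of one nearest basis \emph{good}.

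\emph{The gap.} Suppose the instance has a solution. Given the arcs, the end of a free cut has density bounded below along its side, and the end of a pinned cut is the midpoint. Each order of two ends on a common side therefore has conditional probability at least \(2\kappa\), for a constant \(0<\kappa\le1/4\) independent of \(D\). In a good copy every arc has probability \(1/6+O(1/(Dm))\). For large \(D\), the probabilities of any two choices of arcs in that copy are thus within a factor \(1+\kappa\). A pattern of a good copy with touching sticks then has probability at most \((1-2\kappa)(1+\kappa)\le1-\kappa\) times that of a pattern selecting a solution. By independence, a full pattern with touching sticks in \(f\) good copies has probability at most \((1-\kappa)^f\pi_*\).

Choose the centres as in Section~\ref{sec:centres}, now with \(n=O(m^5r)\), and let the decoder inspect all copies. Near ties still have probability \(O(n\eta)\). The bounds on the lattice triangles are the ones used in the proof of Lemma~\ref{lem:read}, so that lemma holds. The proof of Proposition~\ref{prop:gap}, counting only good copies, then gives \(p(T)\le4(1-\kappa)^rp_*\) for every rejected type. This is below \(2^{-n^{1-\epsilon}}p_*\) when \(r\) is a large constant multiple of \(m^{\lceil5/\epsilon\rceil}\).
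\end{proof}

\section{Conclusion}
A type is less likely when it has to record an additional random comparison. In our instances that comparison is the order of two bisectors on a Voronoi edge, and avoiding it everywhere amounts to satisfying a planar formula. The tail of the noise enters only through the choice of \(R\).

Two questions of de Castro~\cite{decastro} are not answered by this construction. Does hardness persist without \eqref{eq:L}, when large sites cannot be made polynomially rare? Is the most probable convex hull hard to find for Gaussian sites with a common variance? Our doubled sites lie deep inside the hull, so the second question needs another mechanism.

\begin{thebibliography}{10}
\small

\bibitem{decastro}
P.~M.~M. de Castro.
Finding most likely Delaunay triangulations of imprecise points is NP-hard.
arXiv:2611.35020, 2026.

\bibitem{dahlhaus}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour and M.~Yannakakis.
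The complexity of multiterminal cuts.
\emph{SIAM Journal on Computing}, 23(4):864--894, 1994.

\bibitem{emiris}
I.~Z. Emiris and J.~F. Canny.
A general approach to removing degeneracies.
\emph{SIAM Journal on Computing}, 24(3):650--664, 1995.

\bibitem{hearn}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theoretical Computer Science}, 343(1--2):72--96, 2005.

\bibitem{knuth}
D.~E. Knuth and A.~Raghunathan.
The problem of compatible representatives.
\emph{SIAM Journal on Discrete Mathematics}, 5(3):422--427, 1992.

\bibitem{lichtenstein}
D.~Lichtenstein.
Planar formulae and their uses.
\emph{SIAM Journal on Computing}, 11(2):329--343, 1982.

\bibitem{lindenbergh}
R.~C. Lindenbergh.
\emph{Limits of Voronoi Diagrams}.
PhD thesis, Universiteit Utrecht, 2002. arXiv:math/0210345.

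\bibitem{suri}
S.~Suri, K.~Verbeek and H.~Y{\i}ld{\i}z.
On the most likely convex hull of uncertain points.
In \emph{Proceedings of the 21st European Symposium on Algorithms}, pages 791--802, 2013.

\bibitem{tamassia}
R.~Tamassia and I.~G. Tollis.
Planar grid embedding in linear time.
\emph{IEEE Transactions on Circuits and Systems}, 36(9):1230--1234, 1989.

\bibitem{valiant}
L.~G. Valiant.
Universality considerations in VLSI circuits.
\emph{IEEE Transactions on Computers}, C-30(2):135--140, 1981.

\end{thebibliography}
\end{document}
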